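# Classical Yang-Mills observables at next-to-next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the scattering of two classical colour charges at order $g^6$, for arbitrary gauge group, masses and relative velocity. We obtain closed forms for the momentum impulse, including radiation reaction, and for the total radiated momentum and colour. The colour impulse follows up to one term, independent of the impact parameter, which accompanies its infrared poles. This is the first order at which gluon self-interactions deflect the particles, and they make the momentum impulse infrared divergent. The divergence is absorbed by a logarithmic running of the relative colour orientation, governed by the function that Doria, Frenkel and Taylor found in QCD.

## 1 Introduction

The gravitational two-body problem changes character at third order in Newton's constant, where radiation first acts back on the deflection [1, 2]. The same order is fully understood in electrodynamics [3, 4]. Yang-Mills (YM) theory lies between the two: it is non-linear, like gravity, and supplies the input to the double copy. Its classical point particles obey Wong's equations [5],

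$$
\frac{dp_i^\mu}{d\tau}=g\,c_i\cdot F^{\mu\nu}\dot x_{i\nu},\qquad
\frac{dc_i}{d\tau}=g\,[\dot x_i\cdot A,c_i],\qquad
D^\mu F_{\mu\nu}=g\sum_i\int d\tau\,c_i\,\dot x_{i\nu}\,\delta(x-x_i),\tag{1.1}
$$

where $[X,Y]^a=f^{abc}X^bY^c$ and $D_\mu=\partial_\mu-g[A_\mu,\,\cdot\,]$.

De la Cruz, Maybee, O'Connell and Ross [6] extended the formalism of [7] to this system. They found the momentum and colour impulses at next-to-leading order (NLO), where the momentum impulse is still that of electrodynamics. They also expressed the radiated colour as a phase-space integral of the Goldberger-Ridgway current [8], which they left unevaluated. The NLO impulses were subsequently integrated and related to an eikonal [9, 10]. Further work has treated radiation at NLO [11, 12] and an unintegrated effective action at the following order [13]. To our knowledge, neither the impulses at next-to-next-to-leading order (NNLO) nor the total radiated momentum and colour have been obtained at generic velocity.

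We compute these four observables here. The results are equations (3.12), (3.13), (4.3) and (4.6). As input we use the leading current, the exponential form of the $S$-matrix and the known results in electrodynamics. The non-Abelian integrals belong to the family met in gravity [1, 2, 14], but we evaluate them directly so that they can be checked by hand.

In section 2 we reduce the observables to three new functions of the velocity. Section 3 deals with the impulses and section 4 with radiation. Section 5 tests the results against dipole radiation and two calculations in QCD, and section 6 is a discussion. The integrals are derived in two appendices.

## 2 Review of colourful observables

### 2.1 Conventions

The metric is mostly negative. The incoming worldlines are $b_i+u_i\tau$, and the impact parameter $b^\mu=b_1^\mu-b_2^\mu$ has length $b$. We take the $b_i$ transverse, meaning orthogonal to both $u_i$. Our kinematic variables are

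$$
\gamma=u_1\cdot u_2=\cosh\eta,\quad s=\gamma^2-1,\quad v=\frac{\sqrt s}{\gamma},\quad \rho=\frac{\eta}{\sqrt s},\quad \Lambda=\log\frac{1+\gamma}{2}.\tag{2.1}
$$

From the incoming colours we form

$$
C=c_1+c_2,\qquad \xi=[c_1,c_2],\qquad \kappa=c_1\cdot c_2,\qquad \lambda=\xi\cdot\xi .\tag{2.2}
$$

Observables are defined in $D=4-2\epsilon$ dimensions with $\epsilon<0$, and then expanded in $\epsilon$. Scaleless integrals vanish, among them the Coulomb field of a particle on its own worldline. We introduce the coupling $\alpha$ and a length $L$ through

$$
\alpha_b\equiv\frac{g^2}{4\pi}\left(\pi e^{\gamma_E}b^2\right)^\epsilon=\alpha\,(b/L)^{2\epsilon}.\tag{2.3}
$$

### 2.2 The leading current

In Lorenz gauge the field equation is $\partial^2A_\nu=K_\nu$, with

$$
K_\nu=J_\nu+g[A^\mu,2\partial_\mu A_\nu-\partial_\nu A_\mu]-g^2[A^\mu,[A_\mu,A_\nu]],\tag{2.4}
$$

where $J_\nu$ is the particle current in (1.1). At order $g^3$ its Fourier transform is [6, 8]

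$$
\tilde K=\kappa\left(\frac{c_1}{m_1}j_1+\frac{c_2}{m_2}j_2\right)+\xi\,j,\qquad
j=ig^3\!\int\! d\mu\,\frac{V}{q_1^2q_2^2},\qquad j_1=g^3\!\int\! d\mu\,\frac{Q}{\omega_1q_2^2}.\tag{2.5}
$$

Here $j_2$ is the mirror image of $j_1$, the frequencies are $\omega_i=k\cdot u_i+i0$, and

$$
\begin{aligned}
d\mu&=\hat d^Dq_1\,\hat d^Dq_2\,\hat\delta(u_1\cdot q_1)\hat\delta(u_2\cdot q_2)\hat\delta^{(D)}(k-q_1-q_2)\,e^{iq_1\cdot b_1+iq_2\cdot b_2},\\
V&=2\omega_2u_1-2\omega_1u_2-\gamma(q_1-q_2)+\gamma\frac{q_1^2}{\omega_1}u_1-\gamma\frac{q_2^2}{\omega_2}u_2,\\
Q&=-\gamma q_2+\left(\gamma\frac{k\cdot q_2}{\omega_1}-\omega_2\right)u_1+\omega_1u_2 .
\end{aligned}\tag{2.6}
$$

Hats absorb factors of $2\pi$ as in [7]. With $d\Phi$ the one-gluon phase space, the radiated momentum and colour are

$$
P^\mu=-\int d\Phi\,k^\mu\,\tilde K^{a*}\cdot\tilde K^a,\qquad R^a=if^{abc}\int d\Phi\,\tilde K^{b*}\cdot\tilde K^c .\tag{2.7}
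$$

### 2.3 Observables from the exponent of the S-matrix

Write $S=e^{iN/\hbar}$ [15]. Classically, $N$ is the Magnus series of the interaction, and an outgoing observable is $O+\{N,O\}+\frac12\{N,\{N,O\}\}+\dots$ [16–18]. The colours obey $\{c_i^a,c_i^b\}=f^{abc}c_i^c$.

Let $N_n$ be the part of $N$ with $n$ gluon oscillators. A free massive particle cannot emit, so $N_1$ starts at order $g^3$, with coefficient $-\varepsilon^*\cdot\tilde K$. In the absence of incoming radiation, every oscillator must be removed by a bracket $\{a,a^*\}=-i$. These contractions form trees, whose leaves are factors of $N_1$. At order $g^6$ the only such term is $\frac12\{N_1,\{N_1,O\}\}$, and therefore

$$
O_{\rm out}=e^{\{N_0,\,\cdot\,\}}O-{\rm Im}\int d\Phi\,\tilde K^{a*}\cdot\{\tilde K^a,O\}+\mathcal O(g^8).\tag{2.8}
$$

The colour factors of $N_0$ are products of trees. At order $g^{2n}$, a factor with $r$ structure constants contains $2n-r$ charges. A lone structure constant vanishes when contracted with only two distinct vectors. Through $n=3$, the only non-Abelian factor is thus $\lambda$:

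$$
N_0=N_{\rm Ab}+\lambda\,\nu(\gamma,b).\tag{2.9}
$$

Since $\alpha^3\lambda$ already has dimensions of action, $\nu$ does not depend on the masses.

The diagrams of $N_{\rm Ab}$ are those of electrodynamics, with a factor $c_i\cdot c_j$ for each photon. This replacement is unambiguous, because the diagrams proportional to $\kappa\,c_1^2c_2^2$ contain a Coulomb self-field. Integrating the scattering angle of [3], equations (1.4), (1.13) and (1.16) there, with respect to angular momentum gives

$$
\begin{aligned}
N_{\rm Ab}={}&-\kappa\theta+\frac{\pi\alpha_b^2\kappa^2}{2\sqrt s\,b}\left(\frac1{m_1}+\frac1{m_2}\right)\left[1+\epsilon\left(8\log2-\frac4{v^2}\right)\right]\\
&-\frac{\alpha^3\kappa^3}{3s^{5/2}b^2}\left[\gamma(2\gamma^2-3)\left(\frac1{m_1^2}+\frac1{m_2^2}\right)-\frac{2(\gamma^4-3\gamma^2+3)}{m_1m_2}\right]\\
&+\frac{2\alpha^3\kappa^2}{v^2b^2}\left[\frac{c_1^2}{3m_1^2}+\frac{c_2^2}{3m_2^2}-\frac{\kappa(\gamma-\rho)}{s\,m_1m_2}\right],\qquad
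\theta=\frac{g^2\Gamma(-\epsilon)(\pi b^2)^\epsilon}{4\pi v}.
\end{aligned}\tag{2.10}
$$

We have restored the $\mathcal O(\epsilon)$ part of the second term, which will multiply the pole of $\theta$. It follows from the radial action of a probe of mass $m$ in the Coulomb potential $\mathcal U\propto r^{2\epsilon-1}$. The second-order term of that action is $(1-4\epsilon/v^2)\int\mathcal U^2dz/(2m\sqrt s)$, integrated along the straight path.

The arguments of $N_0$ all Poisson commute, since $\kappa$ generates a global colour rotation about $C$. The flow of $N_0$ therefore rotates the centre-of-mass momentum $p^\mu$ by the angle $\chi=|p|^{-1}\partial_bN_0$.

For $O=p_1^\mu$, the last term of (2.8) has no transverse part. To see this, let $q_3,q_4$ be the momenta in $\tilde K^*$ and put $q=q_1-q_3$. The transverse part inserts $(q_1+q_3)_\perp$ into an integrand symmetric under $(q_1,q_2)\leftrightarrow(q_3,q_4)$. After integration this is a vector along $q$ which is even in $q$, so it vanishes. The mass-shell conditions and momentum conservation fix the longitudinal part, giving

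$$
\Delta p_1^\mu=|p|\sin\chi\,\frac{b^\mu}{b}+(\cos\chi-1)p^\mu-(u_2\cdot P)\,\frac{\gamma u_1^\mu-u_2^\mu}{s}.\tag{2.11}
$$

For the colour we use $\{\kappa,c_1\}=-[C,c_1]$ and $\{\lambda,c_1\}=2[c_1,[c_2,\xi]]$. Apart from the explicit $i$ in $j$, each phase-space product of two currents is the Fourier transform of a real function of $q^2$. The only products which are not real are therefore

$$
\int d\Phi\,j_1^*\cdot j=-\int d\Phi\,j_2^*\cdot j\equiv-\frac{i\pi\alpha^3}{b}\,\mathcal C(\gamma).\tag{2.12}
$$

With $Z=\kappa(c_1/m_1-c_2/m_2)$ one has $Z^a\{\xi^a,c_1\}=-\xi^a\{Z^a,c_1\}=-\kappa[c_1,\xi]/m_1$. Hence

$$
c_{1,\rm out}=e^{\Theta\,[C,\,\cdot\,]}c_1+2\nu\,[c_1,[c_2,\xi]]-\frac{2\pi\alpha^3\kappa\,\mathcal C}{m_1b}[c_1,\xi],\qquad \Theta=-\frac{\partial N_{\rm Ab}}{\partial\kappa}.\tag{2.13}
$$

It remains to find $\nu$, $\mathcal C$ and the term of $P^\mu$ proportional to $\lambda$.

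## 3 Impulse

By (2.11), the transverse impulse proportional to $\lambda$ determines the gradient of $\nu$. It is independent of the masses, so we may keep both particles on straight lines and solve (1.1) with retarded boundary conditions.

### 3.1 Heavy charges

We use the notation

$$
\langle j,w\rangle=\int d^Dx\,j^\mu w_\mu,\qquad J_i[h]=g\int d\tau\,h(\tau)\,u_i\,\delta(x-b_i-u_i\tau),
$$

$$
W(a,a')_\nu=2a^\mu\partial_\mu a'_\nu-a^\mu\partial_\nu a'_\mu-(a\leftrightarrow a').
$$

Integration by parts shows that $\langle W(a,a'),a''\rangle$ is totally antisymmetric on divergence-free fields.

The leading field is $c_1a_1+c_2a_2$, where $a_i=u_i\phi_i$ solves $\partial^2a_i=J_i[1]$. It changes the colours by $\delta c_1=-\xi\theta_1$ and $\delta c_2=\xi\theta_2$. Here $\theta_1(\tau)=g\gamma\int_{-\infty}^\tau\phi_2$, integrated along worldline 1, and $\theta_2$ is its mirror image. Both tend to $\theta$ at late times.

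The next correction to the field is $\xi w$, where $w$ is the retarded solution of

$$
\partial^2w=j=-J_1[\theta_1]+J_2[\theta_2]+gW(a_1,a_2).\tag{3.1}
$$

This is the current $j$ of (2.5), now off shell. It is conserved because $k\cdot V=0$. Setting $\psi_i=g\int_{-\infty}^\tau u_i\cdot w$, the second-order colours are

$$
\delta^2c_1=-\psi_1[c_1,\xi]-\tfrac12\theta_1^2[c_2,\xi],\qquad \delta^2c_2=-\psi_2[c_2,\xi]+\tfrac12\theta_2^2[c_1,\xi].\tag{3.2}
$$

The source at order $g^5$ is then

$$
\begin{aligned}
K^{(5)}={}&J_1[\delta^2c_1]+[c_2,\xi]\left\{-J_2[\psi_2]+gW(a_2,w)-g^2\left((a_1\cdot a_2)a_2-a_2^2a_1\right)\right\}\\
&+[c_1,\xi]\left\{\tfrac12J_2[\theta_2^2]+gW(a_1,w)-g^2\left(a_1^2a_2-(a_1\cdot a_2)a_1\right)\right\}.
\end{aligned}\tag{3.3}
$$

Up to a total derivative, the force in (1.1) is $g\,c_1(\tau)\cdot\partial_\mu(u_1\cdot A)$. Let $\hat\partial=\partial/\partial b_1^\mu$ with $\mu$ transverse. At order $g^6$,

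$$
\Delta p_{1\mu}=-\lambda g\int d\tau\,\theta_1\,\partial_\mu(u_1\cdot w)+\lambda\int d\tau\,\psi_1\,\hat\partial\dot\theta_1+\langle\hat\partial a_1,c_1\cdot K^{(5)}\rangle .\tag{3.4}
$$

In the last term we moved the propagator onto the static source $J_1[1]$.

Now define the advanced functions $\bar\theta_i=\theta_i-\theta$, and let $\bar j$ be (3.1) with $\theta_i\to\bar\theta_i$. The terms containing $\psi_i$ may be integrated by parts, since $\psi_i$ vanishes in the past and $\bar\theta_i$ in the future. Using also the antisymmetry of the cubic vertex, we find

$$
\frac{\Delta p_{1\mu}}{\lambda}=\langle\hat\partial\bar j,w\rangle-\theta\,\langle\hat\partial a_1,j\rangle-\frac{g^2s}{2}\,\hat\partial\!\int d^Dx\,\phi_1^2\phi_2^2 .\tag{3.5}
$$

Reversing both coordinates in the plane of $u_1$ and $u_2$ exchanges $j$ with $\bar j$, exchanges retarded with advanced propagators, and sends $a_i\to-a_i$. It follows that

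$$
\langle\hat\partial\bar j,w\rangle=\tfrac12\hat\partial\langle\bar j,w\rangle,\qquad
\langle\hat\partial a_1,j\rangle=\tfrac12\langle\hat\partial a_1,j-\bar j\rangle=\tfrac12\theta\,\hat\partial\theta .
$$

Thus $\Delta p_{1\mu}=-\lambda\hat\partial\nu$, where

$$
\nu=-\frac12\langle\bar j,w\rangle+\frac{g^2s}{2}\int d^Dx\,\phi_1^2\phi_2^2+\frac{\theta^3}{6}.\tag{3.6}
$$

There is no integration constant, since $\nu\propto b^{6\epsilon}$.

### 3.2 Two-loop integrand

The delta functions in (2.6) reduce $q_1$ and $q_2$ to Euclidean vectors in $d=3-2\epsilon$ dimensions. We write these as $\ell_1=(q_{1\perp},z_1)$ and $\ell_2=(-q_{2\perp},z_2)$, with $\omega_2=\sqrt s\,z_1$ and $\omega_1=\sqrt s\,z_2$. The transverse vector $q$ is Euclidean from now on. The denominators $D_i=-q_i^2$ and $D_0=-k^2$ are

$$
D_1=\ell_1^2,\quad D_2=\ell_2^2,\quad D_3=(\ell_1-q)^2,\quad D_4=(\ell_2-q)^2,\quad D_0=(\ell_1-\ell_2)^2-2(\gamma-1)z_1z_2 ,
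$$

and we set $\mathcal D=D_1D_2D_3D_4$. The first two terms of (3.6) share the numerator $\mathcal N=V(q_1,q_2)\cdot V(q_3,q_4)-sD_0$, which is

$$
\begin{aligned}
\mathcal N={}&D_0+4s(z_1^2+z_2^2)+2\gamma^2q^2-2\gamma\left[(D_1+D_3)\frac{z_1}{z_2}+(D_2+D_4)\frac{z_2}{z_1}\right]\\
&+\frac{\gamma^2}{s}\left[\frac{D_1D_3}{z_2^2}+\frac{D_2D_4}{z_1^2}-\gamma\,\frac{D_1D_4+D_2D_3}{z_1z_2}\right].
\end{aligned}\tag{3.7}
$$

All poles are retarded, $z_i\to z_i+i0$. An unlabelled integral sign will denote $\int d^d\ell_1d^d\ell_2/(2\pi)^{2d}$.

The last term of (3.7) is the exchange between $J_1$ and $J_2$, and gives $X(\gamma)=\int(z_1z_2D_0D_1D_4)^{-1}$. If we set $\gamma=1$ inside $D_0$ alone, this exchange becomes an instantaneous Coulomb interaction. Its contribution to $\nu$ is then $\int d\tau\,\bar\theta_1\dot\theta_1\theta_1=-\theta^3/6$. The last term of (3.6) therefore replaces $X(\gamma)$ by $\tilde X=X(\gamma)-X(1)$. We arrive at

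$$
\nu=-\frac{g^6}{2\sqrt s}\int\hat d^{\,D-2}q\,e^{iq\cdot b}\,T,\qquad
T=G+8sH_z+2\gamma^2q^2H-8\gamma Y+\frac{2\gamma^2}{s}\left(M-\gamma\tilde X\right).\tag{3.8}
$$

The integrals in $T$ are evaluated in appendix A. Let

$$
U=\frac{(4\pi e^{-\gamma_E})^{2\epsilon}}{32\pi^2|q|^{2+4\epsilon}},\qquad l_1=\log(1-e^{-2\eta}),\qquad l_2={\rm Li}_2(1-e^{-2\eta}).
$$

Up to terms of order $\epsilon$,

$$
\begin{aligned}
G&=\int\frac1{\mathcal D}=\frac{\pi^2}{2}U, &
Y&=\int\frac{z_1/z_2}{D_0D_1D_2D_4}=-\frac U4\left[\frac1\epsilon+2-2\eta-\frac{4\eta}{v}\right],\\
H_z&=\int\frac{z_1^2}{D_0\mathcal D}=\rho\,U, &
M&=\int\frac{1}{z_2^2D_0D_2D_4}=-U\sqrt s\left[\frac1\epsilon+2-2\eta-2l_1\right],\\
q^2H&=\int\frac{q^2}{D_0\mathcal D}=-\frac U{\sqrt s}\left[\frac\eta\epsilon+l_2\right],\quad &
\tilde X&=-U\left[\frac\eta\epsilon+l_2-2\eta\, l_1\right].
\end{aligned}\tag{3.9}
$$

### 3.3 Combining terms

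Summing (3.9) gives $T=4\gamma U\,[\mathcal B/(2\epsilon)+\Phi]$, where

$$
\begin{aligned}
\mathcal B&=\frac{1-v}{v}\left(\frac\eta v-1\right),\\
\Phi&=\frac{\pi^2}{8\gamma}+\frac{1-v}{2v}\left[\frac{{\rm Li}_2(1-e^{-2\eta})}{v}-2-2\eta-4v\eta\right]-\frac1v\left(\frac\eta v-1\right)\log(1-e^{-2\eta}).
\end{aligned}\tag{3.10}
$$

The Fourier transform of $|q|^{-2-4\epsilon}$ is $\Gamma(-3\epsilon)\,b^{6\epsilon}/[4^{1+2\epsilon}\pi^{1-\epsilon}\Gamma(1+2\epsilon)]$. Consequently

$$
\nu=\frac{\alpha_b^3}{3v}\left[\frac{\mathcal B}{2\epsilon^2}+\frac\Phi\epsilon+\nu_0(\gamma)+\mathcal O(\epsilon)\right].\tag{3.11}
$$

The constant $\nu_0$ comes from the $\mathcal O(\epsilon)$ part of $T$, and we have not computed it. It drops out of $\partial_b\nu$ as $\epsilon\to0$.

### 3.4 Final result

The mass-independent part of the transverse impulse is

$$
\partial_b(-\kappa\theta+\lambda\nu)=\frac{2\alpha_b}{vb}\left[\kappa+\alpha_b^2\lambda\left(\frac{\mathcal B}{2\epsilon}+\Phi\right)\right].
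$$

Since $\mathcal B>0$ for $0<v<1$, this has no four-dimensional limit at fixed asymptotic colours unless $[c_1,c_2]=0$. The pole is removed, for all $b$ at once, by defining

$$
\kappa(L)=\kappa+\frac{\alpha^2\lambda\,\mathcal B}{2\epsilon},\qquad\text{so that}\qquad \frac{d\kappa(L)}{d\log L}=2\alpha^2\lambda\,\mathcal B .
$$

The second equation follows from $\alpha\propto L^{2\epsilon}$.

Let $\Delta p_{1,\rm Ab}$ be the impulse of electrodynamics, that is, (2.11) with $\lambda=0$. Through NNLO the YM impulse is

$$
\boxed{\;\Delta p_1^\mu=\Delta p^\mu_{1,\rm Ab}\Big|_{\kappa\to\kappa(L)}+\frac{\alpha^3\lambda}{b}\left[\frac2v\left(2\mathcal B\log\frac bL+\Phi\right)\frac{b^\mu}{b}-\pi\mathcal E\,\frac{\gamma u_1^\mu-u_2^\mu}{s}\right]\;}\tag{3.12}
$$

with $\mathcal E$ given in (4.3) below. This expression is finite, and independent of $L$ to this order. The Abelian corrections to the leading deflection carry powers of $\alpha\kappa/(m_ib)$. The new term has no such suppression, so it is the first correction for very heavy particles.

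For the colour, write $\Theta=\theta+\Theta_2+\Theta_3$ with $\Theta_n$ of order $\alpha^n$, as read off from (2.10). The NNLO term of (2.13) is

$$
\boxed{\;\Delta c_1\big|_{\alpha^3}=-\Theta_3\,\xi-\theta\,\Theta_2[C,\xi]-\frac{\theta^3}{6}[C,[C,\xi]]+2\nu\,[c_1,[c_2,\xi]]-\frac{2\pi\alpha^3\kappa\,\mathcal C}{m_1b}[c_1,\xi]\;}\tag{3.13}
$$

with $\nu$ in (3.11) and $\mathcal C$ in (4.6). The colour impulse is infrared divergent already at leading order [6]. Equation (3.13) gives all its NNLO poles and all its finite terms except the $b$-independent one proportional to $\nu_0$.

The mass-independent part can be checked without Poisson brackets. Inserting (3.2) and (3.3) into the colour equation in (1.1) gives

$$
-\frac{\theta^3}{6}\Big([c_1,[c_1,\xi]]+[c_2,[c_2,\xi]]\Big)+\left(g^2s\int d^Dx\,\phi_1^2\phi_2^2-\langle\bar j,w\rangle\right)[c_1,[c_2,\xi]] .
$$

This agrees with (3.13) by (3.6) and the Jacobi identity $[c_1,[c_2,\xi]]=[c_2,[c_1,\xi]]$.

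## 4 Radiation

The radiated momentum and colour are finite in four dimensions. For an integrand $f$ of mass dimension $-5$, define the dimensionless cut integral

$$
\llbracket f\rrbracket=\frac{32\pi|q|}{\sqrt s}\int_{z_i>0}\hat\delta(D_0)\,f .\tag{4.1}
$$

The $q$ integral carries a Jacobian $1/\sqrt s$, and $1/|q|$ transforms into $1/(2\pi b)$. A phase-space product of currents with integrand $g^6f$ is therefore equal to $\pi\alpha^3\llbracket f\rrbracket/b$. The cut integrals we need are listed in (B.4).

### 4.1 Total radiated momentum

Since $\xi\cdot c_i=0$, the Abelian and non-Abelian currents do not interfere in $P^\mu$. The Abelian part is [3]

$$
P^\mu_{\rm Ab}=\frac{\pi\alpha^3\kappa^2}{4b^3}\left[\frac{3\gamma^2+1}{3\sqrt s}\left(\frac{c_1^2u_1^\mu}{m_1^2}+\frac{c_2^2u_2^\mu}{m_2^2}\right)-\frac{\kappa\,(u_1+u_2)^\mu}{m_1m_2}\,\frac{(3\gamma^2+1)(\gamma-\rho)-4(\gamma-1)^2}{(1+\gamma)s^{3/2}}\right].
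$$

The term proportional to $\lambda$ has no transverse part, by the argument preceding (2.11). It is symmetric in the two particles, so it is fixed by its product with $u_2$. From (3.7), the required integral is

$$
\left\llbracket\frac{z_1\mathcal N}{\mathcal D}\right\rrbracket=4s\left\llbracket\frac{z_2^3+z_1^2z_2}{\mathcal D}\right\rrbracket+2\gamma^2\left\llbracket\frac{q^2z_2}{\mathcal D}\right\rrbracket-4\gamma\left\llbracket\frac{z_1^2/z_2+z_1}{D_1D_2D_4}\right\rrbracket+\frac{\gamma^2}{s}(1+\gamma-2\gamma\rho).\tag{4.2}
$$

Denoting this by $-\mathcal E/\sqrt s$ and inserting (B.4), we obtain

$$
\boxed{\;P^\mu=P^\mu_{\rm Ab}+\frac{\pi\alpha^3\lambda}{b}\,\frac{u_1^\mu+u_2^\mu}{1+\gamma}\,\mathcal E,\qquad
\mathcal E=\frac{\gamma(3\gamma^2+1)\rho-(3\gamma-1)(\gamma+1)\Lambda-4}{2\sqrt s}\;}\tag{4.3}
$$

The non-Abelian loss falls only as $1/b$. Its coefficient behaves as $\mathcal E\simeq5v/3$ at low velocity and as $\mathcal E\simeq3\gamma\log2$ at high energy.

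### 4.2 Total radiated colour

Colour is radiated only through the interference (2.12). On shell, $2k\cdot q_4=D_3-D_4$, and (2.6) gives

$$
\begin{aligned}
Q(q_3,q_4)\cdot V(q_1,q_2)={}&-2s(z_1^2+z_2^2)+\gamma^2(D_4-q^2)+\gamma\left(D_1\frac{z_1}{z_2}+D_2\frac{z_2}{z_1}\right)\\
&+\gamma(D_3-D_4)\left(\frac{z_1}{z_2}-\frac{\gamma D_1}{2sz_2^2}+\frac{\gamma^2D_2}{2sz_1z_2}\right).
\end{aligned}\tag{4.4}
$$

By definition, $\sqrt s\,\mathcal C=\llbracket Q\cdot V/(z_2D_1D_2D_4)\rrbracket$. Taking the terms of (4.4) in order and dropping the scaleless one, we have

$$
\begin{aligned}
\sqrt s\,\mathcal C={}&-2s\left[\frac{2\gamma+1}{4(1+\gamma)}-\frac\rho8+\frac\Lambda s\right]-\gamma^2\left[\rho-\frac2{1+\gamma}\right]+\gamma^2+\gamma\rho\\
&+\gamma\left[\gamma-\frac34-\frac{\gamma\rho}{4}\right]-\gamma^2+\frac{\gamma^3}{s}(\gamma\rho-1).
\end{aligned}\tag{4.5}
$$

The radiated colour (2.7) is therefore

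$$
\boxed{\begin{aligned}
R&=\frac{2\pi\alpha^3\kappa}{b}\,\mathcal C\left[\frac{c_1}{m_1}-\frac{c_2}{m_2},\,[c_1,c_2]\right],\\
\mathcal C&=\frac1{\sqrt s}\left[\frac{\gamma^2(\rho-\gamma)}{s}+\left(\gamma-\frac14\right)\rho-2\Lambda+\frac{2-\gamma}{4}+\frac{2\gamma^2}{1+\gamma}\right].
\end{aligned}}\tag{4.6}
$$

Here $\mathcal C\simeq4/(3v)$ at low velocity and $\mathcal C\to3/4$ at high energy. Adding (3.13) to its mirror image gives $\Delta c_1+\Delta c_2=-R$, as colour conservation requires.

## 5 Independent perspectives

### 5.1 Dipole radiation

Slow charges couple to long-wavelength gluons through the dipole $\mathbf d=g\sum_ic_i\mathbf x_i$ [19]. Put $\mathbf x_1-\mathbf x_2=r\mathbf n$. At leading order $\dot c_1=-\dot c_2=-\alpha\xi/r$, so

$$
\ddot{\mathbf d}=g\alpha\,Z\,\frac{\mathbf n}{r^2}-g\alpha\,\xi\left(\dot{\mathbf n}+\frac{\mathbf v}{r}\right).\tag{5.1}
$$

This gives three tests which involve no loop integrals.

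First, $|\dot{\mathbf n}+\mathbf v/r|^2=v^2(r^{-2}+3b^2r^{-4})$. The $\lambda$ term in the Larmor energy $\int dt\,\ddot{\mathbf d}^2/6\pi$ is then $5\pi\alpha^3\lambda v/(3b)$, in agreement with (4.3).

Second, the colour flux is $[\dot d_k,\ddot d_k]/6\pi$. The primitive $(t\,\mathbf b/b^2-\mathbf v/v^2)/r$ of $\mathbf n/r^2$ has scalar product $-2/r^2$ with $\dot{\mathbf n}+\mathbf v/r$. The two cross terms are equal after integration, and give $R=8\pi\alpha^3[Z,\xi]/(3vb)$, in agreement with (4.6).

Third, the reaction field $\dddot{\mathbf d}/6\pi$ changes $\kappa$ at the rate $\dot\kappa=-g\,r\,n_k\,\xi\cdot\dddot d_k/6\pi$. Long before the collision $\dot{\mathbf n}\to0$ and $\dot r\to-v$, so $d\kappa/d\log r=\frac23\alpha^2\lambda v$. This matches the running found in section 3.4, because $\mathcal B\simeq v/3$. The running thus describes radiation reaction turning the incoming colours towards mutual attraction.

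### 5.2 Two results in QCD

As $v\to0$ we have $\mathcal B\to0$ and $\Phi\to(\pi^2-12)/8$. The new deflection is then that of a potential $\alpha^3\lambda(\pi^2-12)/(8r)$.

To compare with QCD, replace the charges in $\lambda$ by symmetrised products of quark and antiquark generators of $SU(N_c)$. The result is $N_c^2C_F/8$ on the singlet and $3N_c/16$ on the octet. Subtracting the multiple of $T_1\cdot T_2$ which reproduces the singlet value leaves $N_c/4$ on the octet. We thus expect an excess octet potential $\alpha^3N_c(\pi^2-12)/(32r)$. The two-loop result of [20] is

$$
\delta V_8=\frac{\alpha}{2N_cr}\left(\frac{\alpha}{4\pi}\right)^2N_c^2\pi^2(\pi^2-12),\tag{5.2}
$$

which is the same.

The pole can be tested at all velocities. The annihilation of two massive quarks into a colour singlet has an uncancelled infrared divergence [21]. In the form of equation (3.16) of [22], it is

$$
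\frac{\delta\sigma}{\sigma}=-\frac{\alpha^2C_AC_F}{2\epsilon}\,\mathcal B .\tag{5.3}
$$

The velocity dependence is exactly that of (3.10).

The coefficient also matches. Put $y_0=\alpha^2\mathcal B/(2\epsilon)$. The shift of $\kappa$ is induced by $\delta c_1=-\frac12y_0[c_1,\xi]$ and $\delta c_2=\frac12y_0[c_2,\xi]$. Near the singlet configuration $C=0$, this gives $\delta C=-y_0[c_1,[c_1,C]]$, with Jacobian $1+y_0C_Ac_1^2$. A uniform distribution of incoming colours is therefore depleted there by the fraction $y_0C_Ac_1^2$. This is (5.3) with $c_1^2\to C_F$.

## 6 Discussion

We have extended the impulses of [6] by one order and evaluated the accompanying radiation. At NNLO the YM momentum impulse departs from electrodynamics by a single colour structure, $[c_1,c_2]^2$, whose coefficient does not depend on the masses.

This term changes what can serve as initial data. In four dimensions $c_1\cdot c_2$ drifts logarithmically in the far past, so at this order it must be specified at a scale $L$. The functions $\mathcal B$, $\mathcal E$ and $\mathcal C$ do not depend on how $\kappa(L)$ is defined. The function $\Phi$ refers to minimal subtraction, like a finite remainder in QCD. We have established the running only at its first order, and have not shown that it resums higher logarithms.

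Two qualifications apply to the colour impulse. The constant $\nu_0$ remains undetermined. It is a $b$-independent phase of the $S$-matrix, comparable to the arbitrary cutoff in the leading-order result of [6]. We have also taken infinite times before $\epsilon\to0$. In the opposite order one should expect zero-frequency contributions to the colour balance, as occurs for angular momentum in electrodynamics and gravity [3]. Understanding these would be a natural step towards a finite colour impulse.

## A Retarded integrals

Put $\mathsf p=(\ell_{2\perp},\gamma z_2)$, so that $D_0=(\ell_1-\mathsf p)^2-sz_2^2$. First take $-1<s<0$. Combining $D_0$ and $D_1$ with a Feynman parameter $x$ gives the denominator $x(1-x)D_2-x^2sz_2^2$. Splitting it with a Mellin-Barnes integral, we find for $r=0,1$

$$
\int\!\hat d^d\ell_1\frac{(z_1/\gamma z_2)^r}{D_1^aD_0^c}=\int\!\frac{dn}{2\pi i}\,\frac{(-sz_2^2)^n}{D_2^{a+c+n-d/2}}\,\frac{\Gamma(-n)\Gamma(a+c+n-\frac d2)\Gamma(\frac d2-a+r+n)\Gamma(\frac d2-c-n)}{(4\pi)^{d/2}\,\Gamma(a)\Gamma(c)\Gamma(d-a-c+r)}.\tag{A.1}
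$$

The remaining loop is a bubble in shifted dimension. With $\delta=\frac d2+n$,

$$
\int\!\hat d^d\ell_2\frac{|z_2|^{2n}}{D_2^aD_4^c}=\frac{\Gamma(\frac12+n)}{\sqrt\pi(4\pi)^{d/2}}\,\frac{\Gamma(\delta-a)\Gamma(\delta-c)\Gamma(a+c-\delta)}{\Gamma(a)\Gamma(c)\Gamma(2\delta-a-c)}\,|q|^{2(\delta-a-c)}.\tag{A.2}
$$

In particular, $G=1/(64q^2)$ at $\epsilon=0$.

The integrands of $H$, $H_z$, $Y$ and $\partial_\gamma X$ are even under $z_i\to-z_i$, and have no pole at $z_2=0$ once $\ell_1$ is integrated. Their retarded values are therefore the real parts of their continuations to $s>0$. This amounts to $(-s)^n\to s^n\cos\pi n$.

Set $y=n+\frac12$, so that $\Gamma(y)\Gamma(1-y)\cos\pi n=\pi$, and define

$$
\mathcal M[f]=\int_{{\rm Re}\,n=-1/4}\frac{dn}{2\pi i}\,s^n\,\frac{\Gamma(-n)\Gamma(y)}{\sqrt\pi}\,f(n).
$$

We need three properties:

$$
\mathcal M[1]=\frac1\gamma,\qquad \mathcal M[f/y]=\frac2{\sqrt s}\int_0^\eta d\eta\,\gamma\,\mathcal M[f],\qquad \mathcal M[\pi\tan\pi n]=-\frac{2\eta}\gamma .\tag{A.3}
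$$

The first two are elementary. The third follows from $\pi\tan\pi n=-{\rm PV}\!\int_0^\infty dx\,x^{y-1}/(1-x)$, which turns it into $-2\,{\rm PV}\!\int_0^\infty dt\,(1-t^2)^{-1}(1+st^2)^{-1/2}$.

**The integral $Y$.** Equations (A.1) and (A.2) give

$$
\begin{aligned}
Y&=-\frac{\gamma\,\Gamma(1+2\epsilon)\,|q|^{-2-4\epsilon}}{2\epsilon(1-2\epsilon)(4\pi)^d}\,\mathcal M\!\left[\cos\pi n\,\frac{\Gamma(y-\epsilon)\Gamma(y+1-\epsilon)\Gamma(1-y-\epsilon)}{(y+\epsilon)\Gamma(y-3\epsilon)}\right]\\
&=-\frac{\gamma U}{4}\,\mathcal M\!\left[\frac1\epsilon+2+\pi\tan\pi n-\frac2y\right]+\mathcal O(\epsilon).
\end{aligned}
$$

Applying (A.3) gives the value in (3.9).

**The integral $M$.** The $\ell_1$ integral is the tadpole $\Gamma(\epsilon-\frac12)(4\pi)^{-d/2}[\sqrt s\,(0-iz_2)]^{1-2\epsilon}$. The even part of $(0-iz_2)^{1-2\epsilon}/(z_2+i0)^2$ is $\sin(\pi\epsilon)|z_2|^{-1-2\epsilon}$. Equation (A.2) then gives $M=-U\sqrt s\,[1/\epsilon+2-\log4s]$, where $\log4s=2\eta+2l_1$.

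**The integral $\tilde X$.** Differentiation removes the linear denominators:

$$
\partial_\gamma X=\int\frac{2}{D_0^2D_1D_4}=\frac{2\Gamma(1+2\epsilon)}{(4\pi)^d|q|^{2+4\epsilon}}\int\frac{dn}{2\pi i}\,s^n\cos\pi n\,\frac{\Gamma(-n)\Gamma(y)\Gamma(y-\epsilon)^2\Gamma(-y-\epsilon)}{\sqrt\pi\,\Gamma(y-3\epsilon)},
$$

with $0<{\rm Re}\,y<-\epsilon$. Moving the contour to ${\rm Re}\,y=\frac14$ crosses the pole at $y=-\epsilon$, which contributes $-U(1/\epsilon-\log4s)/\sqrt s$. The remaining integral is $-U\mathcal M[1/y]$ at $\epsilon=0$. Hence $\partial_\eta X=-U(1/\epsilon-2l_1)$, and integrating from $\eta=0$ gives (3.9).

**The integral $H$.** By symmetry we may restrict to $D_1D_2<D_3D_4$ and double the result. We then invert both loop momenta in the sphere of radius $|q|$ centred at $q$. This sends $D_1\to q^2D_1/D_3$, $D_3\to q^4/D_3$ and $D_0\to q^4D_0/(D_3D_4)$, with the corresponding changes in $D_2$ and $D_4$. The outcome is

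$$
H=\frac2{q^4}\int_{D_1D_2<q^4}\frac{(D_3D_4/q^4)^{2\epsilon}}{D_0D_1D_2}.
$$

The only divergence is at $\ell_1=\ell_2=0$, where the numerator equals one. Replacing the numerator by one thus causes an error of order $\epsilon$. Scaling out $(D_1D_2)^{1/4}$ gives $H=-h\,|q|^{-4-4\epsilon}/(2\epsilon)$. Here $h$ is the scale-invariant integral $\int D_0^{-1}(D_1D_2)^{\epsilon-1}$ per unit logarithm of the overall scale.

To compute $h$, use (A.1) with $a=1-\epsilon$ and integrate $\ell_2$ over the unit sphere:

$$
\begin{aligned}
\frac{h}{|q|^{2+4\epsilon}}&=\frac{2|q|^{-2-4\epsilon}}{(4\pi)^d\Gamma(1-\epsilon)^2}\,\mathcal M\!\left[\cos\pi n\,\frac{\Gamma(y)^2\Gamma(1-y-\epsilon)}{\Gamma(y+1-\epsilon)}\right]\\
&=U\mathcal M\!\left[\frac1y+\frac\epsilon y\left(\pi\tan\pi n+\frac1y\right)\right]+\mathcal O(\epsilon^2)=\frac{2U}{\sqrt s}(\eta+\epsilon\,l_2)+\mathcal O(\epsilon^2).
\end{aligned}
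$$

The last step uses $l_2=2\int_0^\eta dt\,t(\coth t-1)$.

**The integral $H_z$.** Put $\mathsf r=\ell-q/2$ for each loop. For a transverse index $i$, consider the special conformal vector field

$$
\mathcal K_i=\sum_{\rm loops}\left[(\mathsf r^2-\tfrac14q^2)\partial_i+\tfrac12q_i\,q\cdot\partial-2\mathsf r_i\,\mathsf r\cdot\partial\right].
$$

With $\sigma_i=\mathsf r_{1i}+\mathsf r_{2i}$, it has divergence $-2d\sigma_i$, and

$$
\mathcal K_iD_0=-2\sigma_iD_0,\qquad \mathcal K_i\mathcal D=-4\sigma_i\mathcal D,\qquad \mathcal K_iz_2=-2\mathsf r_{2i}z_2 .
$$

The divergence of the vector field $\sum_i\mathsf r_{1i}z_2^a(D_0\mathcal D)^{-1}\mathcal K_i$ integrates to zero. Explicitly,

$$
\int\frac{z_2^a}{D_0\mathcal D}\Big\{4(d-2)z_1^2-(d-3)(D_1+D_3)-(d-3+a)\Big(\sum_{i=1}^4D_i-q^2-4\gamma z_1z_2-2D_0\Big)\Big\}=0 .\tag{A.4}
$$

For $a=0$, every term other than $H_z$ is multiplied by $\epsilon$, so only poles contribute. These occur in $q^2H\simeq-h/(2\epsilon q^2)$ and in $Y_0=\int(D_0D_1D_2D_4)^{-1}\simeq-h/(4\epsilon q^2)$. Thus $4H_z=-2\epsilon(6Y_0-q^2H)=2h/q^2$ at $\epsilon=0$, which completes (3.9).

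## B Cut integrals

We now take $d=3$. At fixed $\ell_2$, the cut restricts $\ell_1$ to a sphere with centre $\mathsf p$ and radius $\sqrt s\,z_2$. Let a bar denote the average over this sphere. Let $\langle\cdot\rangle$ denote the normalised average over $\ell_2$ with weight $1/(D_2D_4)$. Then (4.1) becomes $\llbracket f\rrbracket=\langle z_2D_2D_4\bar f\,\rangle$.

Put $\zeta=z_2^2/D_2$ and $u=s\zeta$. On the sphere $2\ell_1\cdot\mathsf p=D_1+D_2$, and $\mathsf p^2=D_2(1+u)$. One polar integral and tensor reduction give

$$
\overline{D_2/D_1}=e_0=\frac{{\rm arcsinh}\sqrt u}{\sqrt{u(1+u)}},\qquad
\overline{\ell_1^iD_2/D_1}=e_1\mathsf p^i,\qquad
\overline{\ell_1^i\ell_1^kD_2/D_1}=e_2\mathsf p^i\mathsf p^k+\frac{1-e_1}{4}D_2\delta^{ik},\tag{B.1}
$$

where $2(1+u)e_1=1+e_0$ and $4(1+u)e_2=1+3e_1$. Equivalently,

$$
e_r(u)=\sum_{n\ge0}\binom{n+r}{r}\frac{n!}{(3/2)_n}(-u)^n .\tag{B.2}
$$

We also have $\bar z_1=\gamma z_2$ and $\bar D_3=D_4+2sz_2^2$. The inversion used for $H$ turns the first formula in (B.1) into $\overline{D_2D_4/(D_1D_3)}=e_0(s\tilde\zeta)$, with $\tilde\zeta=q^2z_2^2/(D_2D_4)$.

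The moments over $\ell_2$ follow from (A.2). With $\mu_n=[(1/2)_n/n!]^2$,

$$
\langle\zeta^n\rangle=\langle\tilde\zeta^n\rangle=\mu_n,\qquad
\Big\langle\zeta^n\frac{q^2}{D_2}\Big\rangle=-\frac{n\,\mu_n}{n+1},\qquad
\Big\langle\tilde\zeta^n\frac{z_2^2}{q^2}\Big\rangle=\frac{(2n+1)\mu_n}{8(2n-1)} .\tag{B.3}
$$

The second moment is defined by dimensional continuation. It has no pole, because the logarithmically divergent part of its integrand is odd in $\ell_{2\perp}$. The moment $\langle\zeta^nD_4/D_2\rangle$ is scaleless.

Since $\zeta,\tilde\zeta\le1$, we may average term by term for $s<1$ and continue analytically afterwards. By partial fractions, each sum reduces to $\sum_n(1/2)_n(-s)^n/n!=1/\gamma$ and its integrals or derivatives. The results are

$$
\begin{array}{c|c|c}
f&\text{average}&\llbracket f\rrbracket\\ \hline
1/(z_2D_2D_4)&1&1\\
z_1/(z_2^2D_2D_4)&\gamma&\gamma\\
(D_3-D_4)/(z_2^3D_2D_4)&2s&2s\\
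1/(z_2D_1D_4)&\langle e_0\rangle&\rho\\
q^2/(z_2D_1D_2D_4)&\langle e_0\,q^2/D_2\rangle&\rho-\frac{2}{1+\gamma}\\
z_2/(D_1D_2D_4)&\langle\zeta e_0\rangle&\Lambda/s\\
z_1/(D_1D_2D_4)&\gamma\langle\zeta e_1\rangle&\frac1{2(1+\gamma)}\\
z_1^2/(z_2D_1D_2D_4)&\langle\gamma^2\zeta e_2+\frac14(1-e_1)\rangle&\frac{2\gamma+1}{4(1+\gamma)}-\frac\rho8\\
z_1(D_3-D_4)/(z_2^2D_1D_2D_4)&\gamma\langle1-e_2+(e_1-e_2)q^2/D_2\rangle&\gamma-\frac34-\frac{\gamma\rho}4\\
q^2z_2/\mathcal D&\langle\tilde\zeta\,e_0(s\tilde\zeta)\rangle&\Lambda/s\\
z_2^3/\mathcal D&\langle\tilde\zeta\,e_0(s\tilde\zeta)\,z_2^2/q^2\rangle&\frac{2(\gamma-1)-\Lambda}{8s}\\
z_1^2z_2/\mathcal D&\text{see below}&\frac{\Lambda+\gamma-1}{4(1+\gamma)s}\\
(D_3-D_4)/(z_1z_2^2D_1D_4)&\text{see below}&2(\gamma\rho-1)
\end{array}\tag{B.4}
$$

The other integrals in section 4 follow from the symmetries $\ell_1\leftrightarrow\ell_2$ and $\ell_{i\perp}\to q-\ell_{i\perp}$.

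For the penultimate entry, note that (A.4) also holds with $1/D_0$ replaced by $\delta(D_0)$, which has the same homogeneity. Taking $a=1$ gives

$$
4(1+\gamma)\left\llbracket\frac{z_1^2z_2}{\mathcal D}\right\rrbracket=2\left\llbracket\frac{z_1+z_2}{D_1D_2D_4}\right\rrbracket-\left\llbracket\frac{q^2z_2}{\mathcal D}\right\rrbracket .
$$

For the last entry, fix $\ell_1$ and let $I$ be the indicator function of the ball $D_0<0$ in $\ell_2$. Then

$$
(D_3-D_4)\,\delta(D_0)=(\ell_2-q)\cdot\partial_{\ell_2}I,\qquad \partial_\gamma I=2z_1z_2\,\delta(D_0).
$$

The function $1/(z_2^2D_4)$ is homogeneous of degree $-4$ in $\ell_2-q$. Integration by parts therefore replaces $(D_3-D_4)\delta(D_0)$ by $I$. The ball shrinks to a point at $\gamma=1$, so

$$
\sqrt s\left\llbracket\frac{D_3-D_4}{z_1z_2^2D_1D_4}\right\rrbracket=2\int_1^\gamma d\gamma\,\sqrt s\left\llbracket\frac1{z_2D_1D_4}\right\rrbracket=2(\gamma\eta-\sqrt s).
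$$
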